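\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,mathtools,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\I}{\mathrm{i}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathrm{X}}
\newcommand{\id}{\mathrm{I}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\od}{\mathrm{od}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\sgn}{sgn}

\title[Sharp asymptotics for the $t$-part of the NLS Lax pair]{Sharp asymptotics for the spectral problem of the time-periodic nonlinear Schr\"odinger equation}
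\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The $t$-part of the Lax pair of the nonlinear Schr\"odinger equation is a $2\times2$ system which is quadratic in the spectral parameter $\lambda$. Lenells and Quirchmayr proved that, for potentials in $H^1$, its fundamental solution equals the free one up to a relative error $\OO(|\lambda|^{-1})$. For every $0<\alpha\le1$ we give a necessary and sufficient condition for this error to be $\OO(|\lambda|^{-\alpha})$. The condition is a decay estimate for truncated Fourier integrals of the potential, and no regularity is assumed beforehand. We also show that the error tends to zero on the energy space $H^{1/2}\times L^2$, and that the exponent $1/2$ cannot be lowered. As applications, we localize the spectra of rough potentials and determine the shape of the spectral gaps along the real axis.
\end{abstract}

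\maketitle

\section{Introduction}
\noindent
The nonlinear Schr\"odinger (NLS) equation
\begin{equation}\label{nls}
\I u_t+u_{xx}-2\sigma|u|^2u=0,\qquad\sigma=\pm1,
\end{equation}
has a Lax pair consisting of one linear equation in $x$ and one in $t$. The first is the Zakharov--Shabat system, whose spectral theory yields Birkhoff coordinates for solutions periodic in $x$ \cite{GK,KLTZ}. For solutions periodic in $t$, the relevant equation is the second one,
\begin{equation}\label{tlax}
\phi_t+2\I\lambda^2\sigma_3\phi=V\phi,\qquad
V=\begin{pmatrix}-\I\psi^1\psi^2&2\lambda\psi^1+\I\psi^3\\ 2\lambda\psi^2-\I\psi^4&\I\psi^1\psi^2\end{pmatrix}.
\end{equation}
Here $\sigma_3=\operatorname{diag}(1,-1)$. The components of the potential $\psi=(\psi^1,\psi^2,\psi^3,\psi^4)$ stand for $u,\sigma\bar u,u_x,\sigma\bar u_x$, but are treated as independent functions of $t\in[0,1]$.

The spectral theory of \eqref{tlax} was developed by Lenells and Quirchmayr \cite{LQ}. Let $M$ be the fundamental solution and let $E_\lambda(t)=\e^{-2\I\lambda^2t\sigma_3}$. Their central result \cite[Theorem~2.7]{LQ} is that
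\begin{equation}\label{asym}
M(t,\lambda,\psi)=E_\lambda(t)+\OO\big(|\lambda|^{-\alpha}\e^{2|\Im(\lambda^2)|t}\big),\qquad|\lambda|\to\infty,
\end{equation}
holds with $\alpha=1$, uniformly for $t\in[0,1]$ and for $\psi$ in bounded subsets of $H^1(0,1)^4$. From \eqref{asym} they derive counting lemmas, eigenvalue asymptotics and, for small potentials, analytic arcs joining the periodic eigenvalues.

In this paper we determine exactly which potentials satisfy \eqref{asym}. We assume only that $\psi^1,\psi^2\in L^2$ and $\psi^3,\psi^4\in L^1$. For the potentials which arise from \eqref{nls}, this just says that $V$ is integrable. Theorem~\ref{thm_main} states that, for $0<\alpha\le1$, the estimate \eqref{asym} holds \emph{if and only if}
\begin{equation}\label{criterion}
\sup_{0\le t\le1}\bigg|\int_0^t\psi^j(s)\e^{\I\xi s}\dd s\bigg|=
\begin{cases}\OO(|\xi|^{-(1+\alpha)/2}),&j=1,2,\\ \OO(|\xi|^{-\alpha/2}),&j=3,4,\end{cases}
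\qquad\xi\to\pm\infty.
\end{equation}
Theorem~\ref{thm_crit} treats the limiting case $\alpha=0$. These results improve on \cite{LQ} in three ways.
\begin{enumerate}[$-$]
\item The conclusion of \cite[Theorem~2.7]{LQ} is obtained on its largest possible domain within $L^2\times L^2\times L^1\times L^1$. For instance, $\psi^1$ and $\psi^2$ may be any functions of bounded variation, and $\psi^3,\psi^4$ need only lie in $H^{1/2}$.
\item The theory now covers the energy space $\psi^1,\psi^2\in H^{1/2}$, $\psi^3,\psi^4\in L^2$. This is the natural domain of the Hamiltonian $\int(\psi^3\psi^4+\I\psi^1_t\psi^2-(\psi^1\psi^2)^2)\dd t$ of the $x$-evolution of \eqref{nls}, see \cite[Section~7]{LQ}. All the Sobolev exponents that we obtain are optimal (Corollary~\ref{cor_sob}).
\item The arcs of \cite[Theorems~4.4 and~4.5]{LQ} exist for rough potentials and, with finitely many exceptions, for large ones. Those theorems leave two possibilities for each pair of periodic eigenvalues. Theorem~\ref{thm_arcs} shows that the sign $\sigma$ decides between them.
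\end{enumerate}
For $\alpha=0$ we give a sufficient condition and not a characterization. Proposition~\ref{prop_chirp} shows that the analog of \eqref{criterion} is then no longer sufficient. We do not address the construction of Birkhoff coordinates proposed in \cite{LQ}.

\subsection{Comparison with earlier work}
We are not aware of an earlier improvement of \cite[Theorem~2.7]{LQ}. The closest results and methods are the following.
\begin{enumerate}[$-$]
\item For Dirac-type systems with integrable coefficients, remainders have been estimated through truncated Fourier integrals by Savchuk and Shkalikov \cite{SS}, Gomilko and Rzepnicki \cite{GR}, and Lunyov and Malamud \cite{LM}. A nonlinear dependence on $\lambda$ is allowed, for example, by Kuznetsova \cite{Ku}. In these works the perturbation stays bounded in $L^1$ as $|\lambda|\to\infty$. In \eqref{tlax} its norm grows like $|\lambda|$.
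\item The usual remedy is a gauge transformation built from the potential. This is done in \cite{LQ} and, for the related Kaup--Newell problem, in \cite{KN,PS,BP}. It costs one derivative. We take the off-diagonal part of the first corrector of \cite{LQ} and average it over the time scale $|\lambda|^{-2}$, in the spirit of the transformations of Harris and Lutz \cite{HL}. This costs no derivatives.
\item The transformed system need not be bounded in $L^1$ either. We control it in a Besov norm of order $-1/2$ by Lemma~\ref{lem_rough}. This lemma is a variant of the Young--Lyons theory of equations driven by rough signals \cite{Yo,Ly}, and we include a short proof.
\item The main new step is the necessity of \eqref{criterion}. To compare $M$ with its linearization at one frequency, we must already know that the Fourier transform of $\psi$ is small at nearby frequencies. We break this circle by an induction on the size of the time interval, carried out at all frequencies at once (Lemma~\ref{lem_apriori}).
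\end{enumerate}

\subsection{Outline of the paper}
Section~\ref{sec_fund} contains the main theorems and their proofs. Section~\ref{sec_spectra} localizes the Dirichlet, Neumann and periodic eigenvalues. Section~\ref{sec_RI} concerns the potentials relevant to the defocusing and the focusing equation. The examples which show sharpness are collected in Section~\ref{sec_ex}.

\section{Fundamental solution}\label{sec_fund}
\noindent
Section~\ref{sub_frame} fixes the function spaces and records some elementary facts. The asymptotic results are stated and proved in Section~\ref{sub_asym}.

\subsection{Framework and basic properties}\label{sub_frame}
Functions on $[0,1]$ are extended by zero to $\R$, and $\|\cdot\|_{L^p}$ refers to $\R$. We write $\hat f(\xi)=\int f(t)\e^{\I\xi t}\dd t$ and $\jb\xi=\max(1,|\xi|)$. For a $2\times2$ matrix $A$, $|A|$ is the operator norm and $A^{\od}$ is the off-diagonal part. Note that $|A^{-1}|=|A|$ if $\det A=1$. A prime denotes $\partial_t$ and a dot denotes $\partial_\lambda$. The letter $J$ always denotes a subinterval of $[0,1]$.

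The basic space of potentials is
\[
\X\coloneqq L^2(0,1)^2\times L^1(0,1)^2,\qquad
\|\psi\|\coloneqq\|\psi^1\|_{L^2}+\|\psi^2\|_{L^2}+\|\psi^3\|_{L^1}+\|\psi^4\|_{L^1}.
\]
Its elements may equally be viewed as $1$-periodic functions. For $f\in L^1(0,1)$ we set
\[
[f]_\beta\coloneqq\sup_{\xi\in\R}\,\sup_J\,\jb\xi^\beta\big|\widehat{f\one_J}(\xi)\big|,\qquad
\varpi(f,h)\coloneqq\|f-f(\cdot-h)\|_{L^1}.
\]
For $0<\alpha\le1$, let $\X^\alpha$ be the space of those $\psi\in\X$ which satisfy \eqref{criterion}, with the norm
\[
\|\psi\|_\alpha\coloneqq\|\psi\|+[\psi^1]_{(1+\alpha)/2}+[\psi^2]_{(1+\alpha)/2}+[\psi^3]_{\alpha/2}+[\psi^4]_{\alpha/2}.
\]
We decompose $V$ as
\[
V=2\lambda Q+P-\I\sigma_3Q^2,\qquad
Q\coloneqq\begin{pmatrix}0&\psi^1\\ \psi^2&0\end{pmatrix},\quad
P\coloneqq\begin{pmatrix}0&\I\psi^3\\ -\I\psi^4&0\end{pmatrix},
\]
and put $\|\psi\|_{\rm c}\coloneqq\|\psi\|+\sup_{h>0}h^{-1/2}\varpi(Q,h)$. This last norm is invariant under the scaling symmetry of \eqref{nls}.

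For $\psi\in\X$ the matrix $V$ is integrable. Picard iteration therefore gives a unique absolutely continuous solution $M(t,\lambda,\psi)$ of \eqref{tlax} with $M(0)=\id$, and $M(t,\lambda,\zeta\psi)$ is entire in $(\lambda,\zeta)$. Since $V$ is traceless, $\det M=1$. Duhamel's formula and Gronwall's inequality give
\begin{equation}\label{gronwall}
|M(t,\lambda,\psi)|\le\exp\big(2|\Im(\lambda^2)|t+\|V\|_{L^1}\big),\qquad
\|V\|_{L^1}\le2\jb\lambda\|\psi\|+\|\psi\|^2.
\end{equation}

Most of the work takes place on the set
\[
\Sigma\coloneqq\{\lambda\in\R\cup\I\R\colon|\lambda|\ge1\},\qquad\text{where we write}\quad\kappa\coloneqq|\lambda|^2.
\]
On the two axes $E_\lambda$ is unitary. For a matrix function $A$ of $t$, let $A^\lambda\coloneqq E_\lambda^{-1}AE_\lambda$. This operation multiplies the upper right entry by $\e^{4\I\lambda^2t}$ and the lower left entry by $\e^{-4\I\lambda^2t}$. The function $Y\coloneqq E_\lambda^{-1}M$ solves $Y'=V^\lambda Y$ with $Y(0)=\id$, and its term of degree one in $\psi$ is
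\[
Y_1(t,\lambda,\psi)\coloneqq\int_0^t(2\lambda Q+P)^\lambda\dd s.
\]
Restricting the potential to an interval gives
\begin{equation}\label{restrict}
Y(1,\lambda,\psi\one_{[s,t]})=Y(t,\lambda,\psi)\,Y(s,\lambda,\psi)^{-1}.
\end{equation}
We will use Cauchy's estimates in the following form. If $g$ is entire and $|g(\zeta)|\le A$ for $|\zeta|\le\rho$, where $\rho\ge2$, then
\begin{equation}\label{cauchy}
\bigg|g(1)-\sum_{k<m}\frac{g^{(k)}(0)}{k!}\bigg|\le2A\rho^{-m}.
\end{equation}

\subsection{Leading order asymptotics}\label{sub_asym}
We measure the distance from the free solution by
\[
\eps(\lambda,\psi)\coloneqq\sup_{0\le t\le1}\e^{-2|\Im(\lambda^2)|t}
\Big(|M(t,\lambda,\psi)-E_\lambda(t)|+\jb\lambda^{-1}|\dot M(t,\lambda,\psi)-\dot E_\lambda(t)|\Big).
\]
In this notation, \cite[Theorem~2.7]{LQ} says that $\eps=\OO(|\lambda|^{-1})$ on bounded subsets of $H^1(0,1)^4$.

\begin{theorem}[Characterization of the asymptotics]\label{thm_main}
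Let $0<\alpha\le1$ and let $B$ be a bounded subset of $\X$, for instance a single potential. The following statements are equivalent.
\begin{enumerate}[\rm(i)]
\item $B$ is a bounded subset of $\X^\alpha$.
\item $\eps(\lambda,\psi)=\OO(|\lambda|^{-\alpha})$ as $|\lambda|\to\infty$ in $\C$, uniformly for $\psi\in B$.
\item $M(t,\lambda,\psi)=E_\lambda(t)+\OO(|\lambda|^{-\alpha})$ as $|\lambda|\to\infty$ in $\Sigma$, uniformly for $t\in[0,1]$ and $\psi\in B$.
\end{enumerate}
Moreover, $\eps(\lambda,\psi)\le C_\alpha\|\psi\|_\alpha\jb\lambda^{-\alpha}$ for all $\lambda\in\C$ if $\|\psi\|_\alpha\le1$.
\end{theorem}

\begin{theorem}[The limiting case]\label{thm_crit}
Let $\psi\in\X$.
\begin{enumerate}[\rm(1)]
\item If $\varpi(Q,h)=o(h^{1/2})$ as $h\downarrow0$, then $\eps(\lambda,\psi)\to0$ as $|\lambda|\to\infty$.
\item There are absolute constants $c,C>0$ such that $\eps(\lambda,\psi)\le C\|\psi\|_{\rm c}$ for all $\lambda\in\C$ if $\|\psi\|_{\rm c}\le c$.
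\end{enumerate}
\end{theorem}

\begin{corollary}[Sobolev potentials]\label{cor_sob}
For $s,r\ge0$ let $\mathrm H^{s,r}\coloneqq H^s(0,1)^2\times H^r(0,1)^2$.
\begin{enumerate}[\rm(1)]
\item Let $0<\alpha\le1$. Then $\eps(\lambda,\psi)=\OO(|\lambda|^{-\alpha})$ for every $\psi\in\mathrm H^{s,r}$ if and only if $s\ge(1+\alpha)/2$ and $r\ge\alpha/2$. In that case the estimate is uniform on bounded sets. For $\alpha=1$ it also holds on $BV[0,1]^2\times H^{1/2}(0,1)^2$.
\item $\eps(\lambda,\psi)\to0$ for every $\psi\in\mathrm H^{s,r}$ if and only if $s\ge1/2$.
\end{enumerate}
\end{corollary}

The proofs rest on six lemmas. The first reduces the problem to $\Sigma$. The next two transform the equation and solve the transformed one. The last three compare $Y$ with $Y_1$. Constants implied by $\lesssim$ and $\OO$ are absolute, except that they may depend on $\alpha$ and on the set of potentials once these have been fixed.

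\begin{lemma}\label{lem_PL}
Let $\psi\in\X$ and $0\le\alpha\le1$. If $|Y-\id|\le A\jb\lambda^{-\alpha}$ on $[0,1]\times(\R\cup\I\R)$, then $\eps(\lambda,\psi)\le CA\jb\lambda^{-\alpha}$ on $\C$, with $C$ absolute. If $Y\to\id$ uniformly in $t$ as $|\lambda|\to\infty$ in $\Sigma$, then $\eps(\lambda,\psi)\to0$ as $|\lambda|\to\infty$ in $\C$.
\end{lemma}
\begin{proof}
We treat the closed first quadrant; the others differ only in signs. Fix $t$ and put $g(\lambda)=\e^{2\I\lambda^2t}(M-E_\lambda)$. Then $|g|=|Y-\id|$ on the boundary, and $g$ is of exponential type in the quadrant by \eqref{gronwall}. The Phragm\'en--Lindel\"of principle, applied to $(1+\lambda)^\alpha g$, gives $|g|\lesssim A\jb\lambda^{-\alpha}$.

For the second claim, apply the principle to $\lambda g/(K+\lambda)$ with $K>0$. The supremum of this function on the boundary tends to zero as $K\to\infty$, uniformly in $t$, and its norm is at least $|g|/2$ for $|\lambda|\ge K$.

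In both cases the bound for $\dot M-\dot E_\lambda$ follows from Cauchy's inequality on the disc of radius $\jb\lambda^{-1}$ about $\lambda$. On this disc $\Im(\lambda^2)$ changes by at most $3$.
\end{proof}

For a matrix function $F\in L^1(\R)$ we define
\[
d_j(F)\coloneqq\bigg(2^{-j}\int_{|\xi|\le2^{j+1}}|\hat F(\xi)|^2\dd\xi\bigg)^{1/2},\qquad
\|F\|_*\coloneqq\sum_{j\ge0}d_j(F).
\]
If $A\in L^1(\R)$ is off-diagonal and $\lambda\in\Sigma$, then passing from $A$ to $A^\lambda$ shifts the frequencies by $\pm4\kappa$. Hence
\begin{equation}\label{shift}
\|A^\lambda\|_*\lesssim\log(2\kappa)\sup_{2\kappa\le|\xi|\le6\kappa}|\hat A(\xi)|
+\sum_{2^j>\kappa}\bigg(2^{-j}\int_{|\xi|\le6\cdot2^j}|\hat A(\xi)|^2\dd\xi\bigg)^{1/2},
\end{equation}
where the first term accounts for the indices with $2^j\le\kappa$.

\begin{lemma}\label{lem_rough}
There is an absolute constant $c_0>0$ with the following property. Let $F,G\in L^1(\R)$ be matrix functions with $\operatorname{tr}F=0$ and $\delta\coloneqq\|F\|_*+\|G\|_{L^1}\le c_0$. Then the solution of $W'=(F+G)W$, $W(0)=\id$, satisfies
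\[
|W(t)-\id|\lesssim\delta,\qquad\bigg|W(t)-\id-\int_0^t(F+G)\dd s\bigg|\lesssim\delta^2,\qquad0\le t\le1.
\]
\end{lemma}
\begin{proof}
It suffices to show that $|W|\le3$ whenever $\delta\le2c_0$. Indeed, we may then replace $(F,G)$ by $(\zeta F,\zeta G)$ and use \eqref{cauchy} with $\rho=2c_0/\delta$. We assume $\delta\le1$ and write $d_j=d_j(F)$.

Fix $\chi\in C_c^\infty(-2,2)$ with $\chi=1$ on $[-1,1]$, and define $F_j$ by $\hat F_j(\xi)=\chi(2^{-j}\xi)\hat F(\xi)$. Then $F_j\to F$ in $L^1$. For $j\ge1$ we have $F_j-F_{j-1}=U_j'$, where $\hat U_j$ is supported in $2^{j-1}\le|\xi|\le2^{j+1}$. Plancherel's theorem and the Cauchy--Schwarz inequality give
\[
\|F_j\|_{L^2}+\|F_{j-1}\|_{L^2}\lesssim2^{j/2}d_j,\qquad
\|U_j\|_{L^2}\lesssim2^{-j/2}d_j,\qquad\|U_j\|_{L^\infty}\lesssim d_j.
\]
Let $W_j'=F_jW_j$ with $W_j(0)=\id$, and put $w_j=\sup_{[0,1]}|W_j|\ge1$. Note that $\det W_j=1$. Integrating the identity
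\[
\big(W_{j-1}^{-1}(\id-U_j)W_j\big)'=W_{j-1}^{-1}(F_{j-1}U_j-U_jF_j)W_j
\]
and multiplying by $W_{j-1}$, we obtain on $[0,1]$
\[
|W_j-W_{j-1}|\le C_1w_{j-1}^2w_jd_j.
\]
Since $\|F_0\|_{L^2}\lesssim d_0$, we may also assume that $|W_0-\id|\le C_1d_0$.

Suppose that $16C_1\delta\le1$. If $w_{j-1}\le2$, then $w_j\le2+w_j/4$, so $w_j\le4$ and $|W_j-W_{j-1}|\le16C_1d_j$. By induction, $|W_j-\id|\le16C_1(d_0+\dots+d_j)\le1$ for all $j$. The limit $W_\infty$ solves $W_\infty'=FW_\infty$ and satisfies $|W_\infty^{\pm1}|\le2$. Finally, $W_\infty^{-1}W$ solves a linear equation with coefficient $W_\infty^{-1}GW_\infty$. Thus $|W|\le2\e^{4\delta}\le3$ if $\delta$ is small.
\end{proof}

We next introduce the gauge transformation. For $\lambda\in\Sigma$ we split $Q=Q_\flat+Q_\sharp$ on $\R$, where
\[
Q_\flat(t)\coloneqq\kappa\int_0^\infty\e^{-\kappa h}Q(t-h)\dd h.
\]
Then $Q_\flat(0)=0$ and $Q_\flat'=\kappa Q_\sharp$. Moreover,
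\begin{equation}\label{split}
\|Q_\flat\|_{L^p}\le\|Q\|_{L^p},\qquad\|Q_\flat\|_{L^\infty}\le|\lambda|\,\|Q\|_{L^2},\qquad
\hat Q_\sharp(\xi)=\frac{-\I\xi}{\kappa-\I\xi}\,\hat Q(\xi).
\end{equation}
We define the off-diagonal matrices
\[
R\coloneqq-\frac{\I}{2\lambda}\sigma_3Q_\flat,\qquad
L\coloneqq2\lambda Q_\sharp-R'=\Big(2\lambda+\frac{\I\kappa}{2\lambda}\sigma_3\Big)Q_\sharp.
\]
They satisfy $\|R\|_{L^\infty}\le\|Q\|_{L^2}$, $|L|\le3|\lambda||Q_\sharp|$ and $|\hat L|\le3|\lambda||\hat Q_\sharp|$.

\begin{lemma}\label{lem_gauge}
Let $\psi\in\X$ and $\lambda\in\Sigma$, and suppose that $\|R\|_{L^\infty}\le1/2$. Then
\begin{equation}\label{gauge}
Y=(\id+R^\lambda)W,\qquad Y_1=R^\lambda+\int_0^t(L+P)^\lambda\dd s,
\end{equation}
where $W'=(L+P+G)^\lambda W$, $W(0)=\id$, and the matrix function $G$ satisfies
\begin{align}
\|G\|_{L^1}&\lesssim\mu\coloneqq\|Q\|_{L^2}\|Q_\sharp\|_{L^2}+\|R\|_{L^\infty}\big(\|P\|_{L^1}+\|Q\|_{L^2}^2\big),\label{G}\\
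\|G^{\od}\|_{L^1}&\lesssim\mu\|R\|_{L^\infty}+\|Q^2R\|_{L^1}.\label{God}
\end{align}
\end{lemma}
\begin{proof}
Since $2\I\lambda^2[\sigma_3,R]=2\lambda Q_\flat$, we have $(R^\lambda)'=(R'+2\lambda Q_\flat)^\lambda=(2\lambda Q-L)^\lambda$. This gives the formula for $Y_1$. Put $Z=\id+R$ and $W=(Z^\lambda)^{-1}Y$. Then
\[
Z^\lambda W'=(VZ-2\lambda Q+L)^\lambda W.
\]
Using $2\lambda QR=\I\sigma_3QQ_\flat$, we find
\[
VZ-2\lambda Q+L=Z(L+P)+G_1+G_2,
\]
where
\[
G_1=PR-R(L+P)-\I\sigma_3QQ_\sharp,\qquad G_2=-\I\sigma_3Q^2R.
\]
Thus the equation for $W$ holds with $G=Z^{-1}(G_1+G_2)$. Since $|Z^{-1}|\le2$ and $\|RL\|_{L^1}\lesssim\|Q\|_{L^2}\|Q_\sharp\|_{L^2}$, the $L^1$ norms of $G_1$, $G_2$ and $G$ are $\OO(\mu)$. The matrix $G_1$ is diagonal and $G-G_1=Z^{-1}(G_2-RG_1)$, which gives \eqref{God}.
\end{proof}

\begin{lemma}\label{lem_suff}
Let $0<\alpha\le1$. Uniformly on $[0,1]\times\Sigma$ and on bounded subsets of $\X^\alpha$,
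\[
|Y-\id|\lesssim|\lambda|^{-\alpha},\qquad|Y^{\od}-Y_1|\lesssim|\lambda|^{-\min(1,3\alpha/2)}.
\]
\end{lemma}
\begin{proof}
By \eqref{gronwall} we may assume that $|\lambda|$ is large. Fix $t\ge0$ and set $S(s)=\int_s^tQ(\tau)\e^{\I\kappa\tau}\dd\tau$, so that $|S|\lesssim\kappa^{-(1+\alpha)/2}$. An integration by parts in
\[
Q_\flat(t)=-\kappa\int_0^t\e^{-\kappa(t-s)-\I\kappa s}S'(s)\dd s
\]
gives $|Q_\flat(t)|\le3\kappa\sup|S|\lesssim|\lambda|^{1-\alpha}$. Hence $\|R\|_{L^\infty}\lesssim|\lambda|^{-\alpha}$, and Lemma~\ref{lem_gauge} applies.

By \eqref{split}, $|\hat Q_\sharp(\xi)|\lesssim\min(1,|\xi|/\kappa)\jb\xi^{-(1+\alpha)/2}$. This has two consequences. First, $\|Q_\sharp\|_{L^2}\lesssim|\lambda|^{-\alpha}$, and so $\mu\lesssim|\lambda|^{-\alpha}$. Second, $|\hat L(\xi)|\lesssim\jb\xi^{-\alpha/2}$. The same bound holds for $\hat P$, so \eqref{shift} gives
\[
\|(L+P)^\lambda\|_*\lesssim\kappa^{-\alpha/2}\log(2\kappa)+\sum_{2^j>\kappa}j^{1/2}2^{-j\alpha/2}\lesssim|\lambda|^{-3\alpha/4}.
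\]
We apply Lemma~\ref{lem_rough} to the pair $((L+P)^\lambda,G^\lambda)$ and insert the result in \eqref{gauge}. This yields
\begin{equation}\label{expansion}
Y=\id+Y_1+\int_0^tG^\lambda\dd s+\OO(|\lambda|^{-3\alpha/2}).
\end{equation}
By the definition of $\X^\alpha$ we have $|Y_1|\lesssim|\lambda|^{-\alpha}$. The first claim now follows from \eqref{G}.

For the second claim let $q=\min(3,2+2\alpha)$. Then $q(1-\alpha)<2$, so $\hat Q$ is bounded in $L^{q/(q-1)}$. By the Hausdorff--Young inequality, $Q$ is bounded in $L^q$. H\"older's inequality and \eqref{split} give
\[
\|Q^2R\|_{L^1}\le|\lambda|^{-1}\|Q_\flat\|_{L^\infty}^{3-q}\|Q\|_{L^q}^q
\lesssim|\lambda|^{-1+(1-\alpha)(3-q)}\le|\lambda|^{-\min(1,2\alpha)}.
\]
It remains to combine this with \eqref{God} and \eqref{expansion}.
\end{proof}

The next lemma applies to potentials in $\X$ with no further regularity. For $\kappa\ge1$ we use the norm
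\[
\mathcal N_\kappa(\psi)\coloneqq\|\psi\|+\kappa^{1/2}\log(2\kappa)\sup_{2\kappa\le|\xi|\le6\kappa}|\hat Q(\xi)|.
\]

\begin{lemma}\label{lem_cubic}
There are absolute constants $c_1,C>0$ such that, for $\psi\in\X$ and $\lambda\in\Sigma$ with $\mathcal N_\kappa(\psi)\le c_1$,
\[
|Y^{\od}(t,\lambda,\psi)-Y_1(t,\lambda,\psi)|\le C\mathcal N_\kappa(\psi)^3,\qquad0\le t\le1.
\]
\end{lemma}
\begin{proof}
If $\|\psi\|\le1/2$, then Lemma~\ref{lem_gauge} applies and $\|P+G\|_{L^1}\lesssim\|\psi\|$. Since $|\hat L|\le3\kappa^{1/2}|\hat Q|$, the estimate \eqref{shift} and Plancherel's theorem give $\|L^\lambda\|_*\lesssim\mathcal N_\kappa(\psi)$. Lemma~\ref{lem_rough}, now applied to the pair $(L^\lambda,(P+G)^\lambda)$, shows that $|Y|\lesssim1$ whenever $\mathcal N_\kappa(\psi)\le2c_1$, provided that $c_1$ is small.

Replacing $\psi$ by $-\psi$ conjugates $V$, and hence $Y$, by $\sigma_3$. The entire function $\zeta\mapsto Y^{\od}(t,\lambda,\zeta\psi)$ is therefore odd. Its derivative at zero is $Y_1$. The claim follows from \eqref{cauchy} with $m=3$ and $\rho=2c_1/\mathcal N_\kappa(\psi)$.
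\end{proof}

To read off the regularity of $\psi$ from $Y_1$, we define for $\kappa\ge1$
\[
b(\kappa,J)\coloneqq\max_{\lambda^2=\pm\kappa}\bigg|\int_J(2\lambda Q+P)^\lambda\dd t\bigg|,\qquad
\omega(J)\coloneqq\int_J\big(1+|Q|^2+|P|\big)\dd t.
\]
Under subdivision of $J$, the function $b$ is subadditive and $\omega$ is additive. Every interval can be divided into any number of subintervals on which $\omega$ takes equal values. Also,
\begin{equation}\label{trivial}
b(\kappa,J)\le\kappa^{1/2}\omega(J).
\end{equation}
Adding and subtracting the integrals for $\lambda$ and $-\lambda$, we obtain
\begin{equation}\label{separate}
2\kappa^{1/2}\big|\widehat{Q\one_J}(\pm4\kappa)\big|\le b(\kappa,J),\qquad
\big|\widehat{P\one_J}(\pm4\kappa)\big|\le b(\kappa,J).
\end{equation}
In particular, for $0<\beta\le1$,
\begin{equation}\label{recover}
\|\psi\|_\beta\lesssim\|\psi\|+\sup_{\kappa\ge1}\,\sup_J\,\kappa^{\beta/2}b(\kappa,J).
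\end{equation}

\begin{lemma}\label{lem_apriori}
If a bounded set $B\subseteq\X$ satisfies statement {\rm(iii)} of Theorem~\ref{thm_main}, then $B$ is bounded in $\X^{\alpha/6}$.
\end{lemma}
\begin{proof}
Put $\eta=\alpha/12$ and let $\psi\in B$. By (iii), \eqref{gronwall} and \eqref{restrict},
\begin{equation}\label{hyp}
|Y(1,\lambda,\psi\one_J)-\id|\lesssim\kappa^{-6\eta}\qquad\text{for all }J\text{ and all }\lambda\in\Sigma.
\end{equation}
Let $\kappa_0\ge2$ be a large constant, to be chosen below, and set
\[
\ell_m(\kappa)\coloneqq\min\big(2^m\kappa^{-1},\,\kappa_0^{-1}\kappa^{-4\eta}\big).
\]
We prove by induction on $m\ge0$ that
\begin{equation}\label{induction}
b(\kappa,J)\le\kappa^{-5\eta}\qquad\text{for all }\kappa\ge1\text{ and all }J\text{ with }\omega(J)\le\ell_m(\kappa).
\end{equation}
If $m=0$ or $\kappa\le\kappa_0$, then $\ell_m(\kappa)\le\kappa^{-1}$. In these cases the bound follows from \eqref{trivial}, because $5\eta<1/2$.

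Assume \eqref{induction} for some $m$. Let $\kappa>\kappa_0$ and $\omega(J)\le\ell_{m+1}(\kappa)$. For every $\kappa'\in[\kappa/2,2\kappa]$ we have $\ell_{m+1}(\kappa)\le4\ell_m(\kappa')$. Dividing $J$ into four parts, we deduce that
\[
b(\kappa',J)\le4(\kappa')^{-5\eta}\le8\kappa^{-5\eta}.
\]
In addition, $\|\psi\one_J\|\le4\omega(J)^{1/2}\le4\kappa^{-2\eta}$. By \eqref{separate} it follows that
\[
\mathcal N_\kappa(\psi\one_J)\le4\kappa^{-2\eta}+4\kappa^{-5\eta}\log(2\kappa)\lesssim\kappa^{-2\eta}.
\]
If $\kappa_0$ is large, Lemma~\ref{lem_cubic} applies to $\psi\one_J$ at the four points $\lambda$ with $\lambda^2=\pm\kappa$. Together with \eqref{hyp}, it gives $b(\kappa,J)\le C_2\kappa^{-6\eta}$. Here $C_2$ depends only on $\alpha$ and $B$, and not on $m$ or $\kappa_0$. If also $\kappa_0^\eta\ge C_2$, we obtain \eqref{induction} for $m+1$.

Letting $m\to\infty$, we see that $b(\kappa,J)\le\kappa^{-5\eta}$ whenever $\omega(J)\le\kappa_0^{-1}\kappa^{-4\eta}$. An arbitrary $J$ can be divided into at most $1+\kappa_0\,\omega([0,1])\kappa^{4\eta}$ such intervals. Hence $b(\kappa,J)\lesssim\kappa^{-\eta}$ for all $J$, and \eqref{recover} completes the proof.
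\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
Statement (i) implies (ii) by Lemmas~\ref{lem_suff} and~\ref{lem_PL}, with \eqref{gronwall} covering $|\lambda|\le1$. In fact we get $\eps(\lambda,\psi)\lesssim\jb\lambda^{-\alpha}$ on all of $\C$. The last assertion of the theorem follows from this bound on the unit ball of $\X^\alpha$, by applying the Schwarz lemma in $\zeta$ to the potentials $\zeta\psi$. Clearly (ii) implies (iii).

Assume (iii), and suppose that $B$ is bounded in $\X^\beta$ for some $0<\beta<\alpha$. The second estimate of Lemma~\ref{lem_suff}, with $\beta$ in place of $\alpha$, gives
\[
|Y_1|\le|Y^{\od}|+|Y^{\od}-Y_1|\lesssim|\lambda|^{-\beta'},\qquad\beta'\coloneqq\min(\alpha,3\beta/2),
\]
on $[0,1]\times\Sigma\times B$. By \eqref{recover}, $B$ is bounded in $\X^{\beta'}$. Lemma~\ref{lem_apriori} lets us start with $\beta=\alpha/6$, and after five steps we reach (i).
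\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_crit}]
The definition of $Q_\flat$ gives
\begin{equation}\label{L1}
\|L\|_{L^1}\le3\kappa^{1/2}\int_0^\infty\e^{-h}\varpi(Q,h/\kappa)\dd h\lesssim\|\psi\|_{\rm c}.
\end{equation}
If $\|\psi\|_{\rm c}$ is small, then $\|R\|_{L^\infty}+\|L+P+G\|_{L^1}\lesssim\|\psi\|_{\rm c}$. Lemma~\ref{lem_gauge} and Gronwall's inequality yield $|Y-\id|\lesssim\|\psi\|_{\rm c}$ on $\Sigma$. On the rest of the two axes this bound follows from $\|V\|_{L^1}\lesssim\|\psi\|$. Lemma~\ref{lem_PL} now gives (2).

To prove (1), let $|\lambda|\to\infty$ in $\Sigma$. Then $\|L\|_{L^1}\to0$ by dominated convergence in \eqref{L1}, and $\|Q_\sharp\|_{L^2}\to0$ by \eqref{split}. Also $\|R\|_{L^\infty}\to0$. This is clear for bounded $Q$, and it follows for $Q\in L^2$ by density, since $\|R\|_{L^\infty}\le\|Q\|_{L^2}$. Hence $\|G\|_{L^1}\to0$.

The coefficient $A=(L+P+G)^\lambda$ is thus bounded in $L^1$, so $W$ is bounded. The primitive $U=\int_0^tA\dd s$ tends to zero uniformly in $t$, by the Riemann--Lebesgue lemma for the term $P^\lambda$. Therefore
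\[
W-\id=UW-\int_0^tUAW\dd s\to0
\]
uniformly in $t$. We conclude by \eqref{gauge} and Lemma~\ref{lem_PL}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor_sob}]
Let $f\in L^1(0,1)$ and $h=\pi/|\xi|$. The telescoping sum $f(t)=\sum_{k\ge0}\big(f(t-kh)-f(t-kh-h)\big)$ shows that the integral of $|f|$ over any interval of length $h$ is at most $\varpi(f,h)$. A translation by $h$ changes the sign of $\e^{\I\xi t}$, so
\[
2\big|\widehat{f\one_J}(\xi)\big|\le\varpi(f\one_J,h)\le3\varpi(f,h).
\]
We have $\varpi(f,h)\lesssim h\|f\|_{BV}\lesssim h\|f\|_{H^1}$ and $\varpi(f,h)\le2\|f\|_{L^2}$. By interpolation, $\varpi(f,h)\lesssim h^s\|f\|_{H^s}$ for $0\le s\le1$. Thus $[f]_1\lesssim\|f\|_{BV}$ and $[f]_s\lesssim\|f\|_{H^s}$. Since $H^1$ is dense in $H^{1/2}$, we also get $\varpi(f,h)=o(h^{1/2})$ for $f\in H^{1/2}$. The sufficiency of the conditions on $s$ and $r$ now follows from Theorems~\ref{thm_main} and~\ref{thm_crit}. Their necessity is shown in Section~\ref{sub_lac}.
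\end{proof}

\begin{remark}
The range $\alpha\le1$ cannot be enlarged: if $\eps(\lambda,\psi)=o(|\lambda|^{-1})$, then $\psi^1=\psi^2=0$. Indeed, let $s\in(0,1)$ be a Lebesgue point of $Q$, and take $J=[s,s+\kappa^{-1}]$ and $\lambda=\pm\sqrt\kappa$. Then $\int_J|V|=\OO(1)$, and hence
\[
\int_JV^\lambda\dd t=\int_JY'\dd t-\int_JV^\lambda(Y-\id)\dd t=o(|\lambda|^{-1}).
\]
Taking the part which is odd in $\lambda$, we get $\kappa\int_JQ^\lambda\dd t\to0$. On the other hand, the norm of this matrix tends to $|\e^{4\I}-1|\,|Q(s)|/4$.
\end{remark}

\section{Spectra}\label{sec_spectra}
\noindent
Write $M|_{t=1}=\left(\begin{smallmatrix}m_1&m_2\\ m_3&m_4\end{smallmatrix}\right)$, and let $\Delta=m_1+m_4$ be the discriminant. Following \cite[Section~3]{LQ}, we define the Dirichlet, Neumann and periodic eigenvalues as the roots of
\[
\chi_{\rm D}=\frac{m_4+m_3-m_2-m_1}{2\I},\qquad
\chi_{\rm N}=\frac{m_4-m_3+m_2-m_1}{2\I},\qquad\chi_{\rm P}=\Delta^2-4.
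\]
The roots of $\dot\Delta$ are the critical points. At $\psi=0$ we have $\chi_{\rm D}=\chi_{\rm N}=\sin2\lambda^2$, $\chi_{\rm P}=-4\sin^22\lambda^2$ and $\dot\Delta=-8\lambda\sin2\lambda^2$. The nonzero roots of these functions are
\[
\lambda^1_n\coloneqq\sgn(n)\sqrt{|n|\pi/2},\qquad\lambda_n^2\coloneqq\I\lambda_n^1,\qquad n\in\Z\setminus\{0\}.
\]
Let $D_n^i$ be the component of $\{\lambda\colon|2\lambda^2-2(\lambda^i_n)^2|<\pi/4\}$ which contains $\lambda_n^i$, and let $B_N\coloneqq\{\lambda\colon2|\lambda|^2<(N+1/4)\pi\}$.

We call $\psi\in\X$ \emph{admissible} if $\psi\in\X^\alpha$ for some $\alpha\in(0,1]$, or if $\varpi(Q,h)=o(h^{1/2})$. Every potential in the energy space $\mathrm H^{1/2,0}$ is admissible. For $H^1$ potentials and $\alpha=1$, the following result is due to \cite[Section~3]{LQ}. The argument for the counting is the one used there and in \cite{GK}.

\begin{theorem}[Counting and localization]\label{thm_count}
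Let $\psi$ be admissible, and count roots with multiplicity.
\begin{enumerate}[\rm(1)]
\item There is an integer $N\ge0$ such that each $D_n^i$ with $|n|>N$ contains exactly one root of each of $\chi_{\rm D}$, $\chi_{\rm N}$, $\dot\Delta$, and exactly two roots of $\chi_{\rm P}$. All the remaining roots lie in $B_N$, and their numbers are $4N+2$, $4N+2$, $4N+3$ and $8N+4$, respectively.
\item The integer $N$ can be chosen uniformly on bounded subsets of $\X^\alpha$. One can take $N=0$ if $\|\psi\|_\alpha$ or $\|\psi\|_{\rm c}$ is sufficiently small.
\item Uniformly on bounded subsets of $\X^\alpha$, all these roots in $D_n^i$ are of the form $\lambda_n^i+\OO(|n|^{-(1+\alpha)/2})$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $\Omega_N$ be the complement of $B_N\cup\bigcup_{|n|>N}(D_n^1\cup D_n^2)$. It contains the boundaries of all these sets. On $\Omega_N$ the distance from $2\lambda^2$ to $\pi\Z$ is at least $\pi/4$, and so $\e^{2|\Im(\lambda^2)|}\lesssim|\sin2\lambda^2|$. If $\chi$ is one of the four functions and $\eps(\lambda,\psi)\le1$, it follows that
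\[
|\chi(\lambda,\psi)-\chi(\lambda,0)|\le C\eps(\lambda,\psi)\,|\chi(\lambda,0)|,\qquad\lambda\in\Omega_N,
\]
with $C$ absolute. Assertions (1) and (2) follow from Theorems~\ref{thm_main} and~\ref{thm_crit} and Rouch\'e's theorem.

For (3), we claim that each root $\lambda\in D_n^i$ satisfies $\sin2\lambda^2=\OO(|n|^{-\alpha/2})$. For $\chi_{\rm D}$, $\chi_{\rm N}$ and $\dot\Delta$ this is immediate from Theorem~\ref{thm_main}. At a root of $\chi_{\rm P}$, the matrix $M(1)$ has an eigenvalue $\pm1$. One of the entries of the diagonal matrix $E_\lambda(1)$ is then within $\OO(|n|^{-\alpha/2})$ of $\pm1$, and the claim follows again. Finally, $|\sin2\lambda^2|\gtrsim|n|^{1/2}|\lambda-\lambda_n^i|$ on $D_n^i$.
\end{proof}

\section{Potentials of real and imaginary type}\label{sec_RI}
\noindent
Suppose that $\psi^2=\sigma\overline{\psi^1}$ and $\psi^4=\sigma\overline{\psi^3}$. The potential is of \emph{real type} if $\sigma=1$ (the defocusing case) and of \emph{imaginary type} if $\sigma=-1$ (the focusing case). For real $\lambda$, the coefficient matrix of \eqref{tlax} then lies in $\mathfrak{su}(1,1)$ or $\mathfrak{su}(2)$, respectively. Hence
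\begin{equation}\label{symm}
\Delta=2\Re m_1,\qquad|m_1|^2-\sigma|m_2|^2=1,\qquad\lambda\in\R.
\end{equation}
For $|n|>N$, let $\lambda_n^{1,\pm}$ and $\dot\lambda_n^1$ be the periodic eigenvalues and the critical point in $D^1_n$. Let $S_n$ be the open square with center $\lambda_n^1$ and sides of length $1/(4|\lambda_n^1|)$ parallel to the axes.

For small $H^1$ potentials, the arcs in the next theorem were constructed in \cite[Theorems~4.4 and~4.5]{LQ} by the method of \cite{KLTZ}. We use the Morse lemma in one complex variable instead.

\begin{theorem}\label{thm_arcs}
Let $\psi$ be admissible and of real or imaginary type. There is an integer $N$, with the properties listed in Theorem~\ref{thm_count}\,{\rm(1)} and~{\rm(2)}, such that the following holds for $|n|>N$.
\begin{enumerate}[\rm(1)]
\item $\{\lambda\in S_n\colon\Delta(\lambda)\in\R\}=(S_n\cap\R)\cup\gamma_n$. Here $\gamma_n$ is a real analytic graph over the imaginary axis which joins the horizontal sides of $S_n$. It is symmetric under complex conjugation and meets $\R$ at $\dot\lambda_n^1$.
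\item As $\lambda$ moves away from $\dot\lambda_n^1$, the function $(-1)^n\Delta$ strictly decreases along $S_n\cap\R$ and strictly increases along $\gamma_n$.
\item If $\psi$ is of real type, then $\lambda_n^{1,\pm}$ lie in $S_n\cap\R$, and $(-1)^n\Delta\ge2$ between them. If $\psi$ is of imaginary type, then $\lambda_n^{1,\pm}$ are complex conjugate points of $\gamma_n$, and $|\Delta|\le2$ on the part of $\gamma_n$ between them. In both cases the two eigenvalues may coincide.
\end{enumerate}
\end{theorem}
\begin{proof}
In this proof primes denote derivatives in the variable $\zeta$ defined by $\lambda=\lambda_n^1+\zeta/(4\lambda_n^1)$. We have
\[
2\lambda^2=|n|\pi+\vartheta,\qquad\vartheta\coloneqq\zeta+\frac{\zeta^2}{4\pi|n|}.
\]
The square $S_n$ becomes $S=\{|\Re\zeta|,|\Im\zeta|<1/2\}$. There $|\vartheta|<\pi/4$, so $S_n\subseteq D_n^1$. Let $\delta>0$ be a small absolute constant. By Theorems~\ref{thm_main} and~\ref{thm_crit}, we can choose $N$, with the stated properties, so that $|M(1)-E_\lambda(1)|\le\delta$ for $|\zeta|\le2$ and $|n|>N$. Then
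\[
\Phi(\zeta)\coloneqq(-1)^n\Delta(\lambda)=2\cos\vartheta+\OO(\delta)
\]
on $|\zeta|\le1$, together with the first three derivatives. The function $\Phi$ is real on the real axis, and $\Phi'=-2\zeta+\OO(|\zeta|^2+\delta)$. Hence $\Phi'$ has a real zero $\zeta_0=\OO(\delta)$. By Theorem~\ref{thm_count}, it corresponds to $\dot\lambda_n^1$.

Put $w_0=2\sin(\vartheta/2)$, so that $2\cos\vartheta=2-w_0^2$. On the disc $|\zeta|\le3/4$, which contains the closure of $S$, we have $|\vartheta|<0.8$ and
\[
|w_0'-1|\le\Big(1+\frac{3}{8\pi}\Big)\cosh(0.4)-1<0.22.
\]
By Taylor's formula, $\Phi(\zeta)=\Phi(\zeta_0)-(\zeta-\zeta_0)^2g(\zeta)$, where
\[
g(\zeta)=-\int_0^1(1-\tau)\Phi''\big(\zeta_0+\tau(\zeta-\zeta_0)\big)\dd\tau=(w_0/\zeta)^2+\OO(\delta)
\]
in the $C^1$ norm on this disc. Let $w=(\zeta-\zeta_0)\sqrt g$, with the principal root. Then $w$ is analytic, it is real on the real axis, and $w=w_0+\OO(\delta)$ in $C^1$. For small $\delta$ we therefore have
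\[
\Phi=\Phi(\zeta_0)-w^2,\qquad|w'-1|<\tfrac14,\qquad|w-\zeta|<\tfrac14\qquad\text{for }|\zeta|\le\tfrac34.
\]
In particular $w$ is injective, and $\Phi$ is real exactly where $w\in\R\cup\I\R$.

On vertical segments $\Im w$ is strictly increasing, so it vanishes only on the real axis. On each horizontal segment across $S$, the function $\Re w$ has positive derivative and changes sign. Its zero set is thus a real analytic graph through $\zeta_0$, symmetric under conjugation. Along this graph $\Im w$ is strictly monotone, because $w$ is injective. This proves (1) and (2).

The equation $\Phi=2$ reads $w^2=\Phi(\zeta_0)-2$, and the right-hand side is real and $\OO(\delta)$. The real segment and the graph are mapped by $w$ onto sets containing $[-\frac14,\frac14]$ and $\I[-\frac14,\frac14]$, respectively. So the equation has two roots in $S$, counted with multiplicity, and these are $\lambda_n^{1,\pm}$. They are real if $\Phi(\zeta_0)\ge2$, and they are conjugate points of the graph if $\Phi(\zeta_0)\le2$.

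If $\sigma=-1$, then \eqref{symm} gives $\Phi(\zeta_0)\le2$. If $\sigma=1$, we use $(-1)^nm_1=\e^{-\I\vartheta}+\OO(\delta)$. On $[-\frac12,\frac12]$ this function has positive real part, and its imaginary part changes sign. At a point where it is real, \eqref{symm} gives $\Phi=2|m_1|\ge2$. Hence $\Phi(\zeta_0)\ge2$ by (2). This proves (3).
\end{proof}

\begin{remark}
By (2), $|\Delta|>2$ in the interior of an open real gap. The inclusion $\Delta(\gamma_n^*)\subseteq[-2,2]$ stated in \cite[Theorem~4.5]{LQ} should therefore be restricted to the transversal and the degenerate case.
\end{remark}

\section{Examples: lacunary series and chirps}\label{sec_ex}

\subsection{Lacunary series}\label{sub_lac}
For $0<\beta\le1$ consider the Weierstrass function
\[
f_\beta(t)=\sum_{j\ge1}2^{-j\beta}\e^{-2\pi\I2^jt}.
\]
It lies in $H^s$ for all $s<\beta$, and $\hat f_\beta(2\pi2^j)=2^{-j\beta}$. Moreover,
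\[
\big|\widehat{f_\beta\one_J}(\xi)\big|\le\sum_{j\ge1}2^{-j\beta}\min\Big(1,\frac{2}{|\xi-2\pi2^j|}\Big)\le C_\beta\jb\xi^{-\beta}.
\]
Thus $[f_\beta]_\gamma<\infty$ if and only if $\gamma\le\beta$. We draw three conclusions.

First, if $s<\beta<(1+\alpha)/2$, then $(f_\beta,\sigma\bar f_\beta,0,0)$ lies in $\mathrm H^{s,r}\setminus\X^\alpha$. If $r<\beta<\alpha/2$, the same is true of $(0,0,f_\beta,\sigma\bar f_\beta)$. By Theorem~\ref{thm_main}, the conditions in Corollary~\ref{cor_sob}\,(1) are necessary, even for periodic potentials of real or imaginary type.

Second, $f_{1/2}$ is H\"older continuous of order $1/2$, so $\psi=(f_{1/2},\sigma\bar f_{1/2},0,0)$ has $\|\psi\|_{\rm c}<\infty$. By Theorem~\ref{thm_crit}\,(2) and \eqref{cauchy}, for small $a>0$,
\[
Y(1,\lambda,a\psi)=\id+aY_1(1,\lambda,\psi)+\OO(a^2)
\]
uniformly on $\Sigma$. At the points with $4\lambda^2=2\pi2^j$, the upper right entry of $Y_1(1,\lambda,\psi)$ has modulus $\sqrt{2\pi}$. Hence $\eps(\lambda,a\psi)\not\to0$ if $a$ is small. This completes the proof of Corollary~\ref{cor_sob}\,(2). It also shows that $o(h^{1/2})$ cannot be replaced by $\OO(h^{1/2})$ in Theorem~\ref{thm_crit}\,(1).

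Third, let $\psi=(f_{(1+\alpha)/2},0,0,0)\in\X^\alpha$. Then $V$ is strictly triangular and $Y=\id+Y_1$. For $n=2^j$ we find $|\chi_{\rm D}(\lambda_n^1)|=\sqrt{\pi/2}\,n^{-\alpha/2}$. Within distance $\OO(n^{-1/2})$ of $\lambda_n^1$ we have $\dot\chi_{\rm D}=\OO(n^{1/2})$. The Dirichlet eigenvalue in $D_n^1$ is therefore at distance $\gtrsim n^{-(1+\alpha)/2}$ from $\lambda_n^1$, and the exponent in Theorem~\ref{thm_count}\,(3) is optimal.

\subsection{Chirps}
The last example shows that Theorem~\ref{thm_main} does not extend to $\alpha=0$, with either $\OO$ or $o$ in \eqref{criterion}.

\begin{proposition}\label{prop_chirp}
There is a bounded potential $\psi=(\psi^1,\psi^2,0,0)$ such that
\[
\sup_J\big|\widehat{\psi^j\one_J}(\xi)\big|=o(|\xi|^{-1/2})\quad\text{as }\xi\to\pm\infty,\qquad j=1,2,
\]
but $M(t,\lambda,\psi)$ is unbounded on $[0,1]\times\R$.
\end{proposition}
\begin{proof}
Fix $J=[s,s+\ell]$. For $\lambda\ge1$ put $z=4\lambda^2$ and
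\[
g(t)=\one_J(t)\,\e^{-\I zt+\I z(t-s)^2/8},\qquad\psi_{J,\lambda}=(g,\bar g,0,0).
\]
The phase of $g(t)\e^{\I\xi t}$ has second derivative $z/4$. For $|\xi|\ge2z$, its first derivative is monotone and of modulus at least $|\xi|/2$. By van der Corput's lemma, $[g]_{1/2}$ is bounded by an absolute constant, and $[g]_1$ is finite.

The coefficient of $\zeta^2$ in the upper left entry of $Y(1,\lambda,\zeta\psi_{J,\lambda})$ is
\[
-\I\ell+8\int_0^T\!\!\int_0^x\e^{\I(x^2-y^2)}\dd y\dd x,\qquad T=\ell\sqrt{z/8}.
\]
For $x\ge1$ we have $\int_0^x\e^{-\I y^2}\dd y=\mathrm{const}-\e^{-\I x^2}/(2\I x)+\OO(x^{-3})$. The coefficient therefore equals $4\I\log T+\OO(1)$, which is unbounded as $\lambda\to\infty$.

Now take $J_k=[2^{-k},2^{1-k}]$ for $k\ge1$. By Cauchy's estimates there are $\lambda_k\ge1$ and $\zeta_k\in\C$ with $|\zeta_k|=2^{-k}$ such that $|Y(1,\lambda_k,\zeta_k\psi_{J_k,\lambda_k})|\ge k$. The potential $\psi=\sum_k\zeta_k\psi_{J_k,\lambda_k}$ is bounded, and it has the required Fourier decay by dominated convergence. By \eqref{restrict}, $\sup_t|M(t,\lambda_k,\psi)|^2\ge k$.
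\end{proof}

\end{document}
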